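\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{A short proof of a vertex degree sum theorem for perfect matchings in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix $\gamma>0$, let $n$ be a large multiple of $3$, and let $H$ be a 3-uniform hypergraph on $n$ vertices, none of them isolated. Wang and Zhang proved that if $\deg(u)+\deg(v)>(3/5+\gamma)n^2$ whenever $u$ and $v$ lie in a common edge, then $H$ has a perfect matching, unless some set of $n/3+1$ vertices meets every edge at most once. We give a short elementary proof of this theorem. The only result used without proof is the Erd\H{o}s--Gallai theorem on matchings in graphs.
\end{abstract}

\maketitle

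\section{Introduction}

A \emph{$3$-graph} $H$ consists of a finite vertex set $V(H)$ and a set $E(H)$ of triples of vertices, called edges. A \emph{matching} is a set of disjoint edges, and it is \emph{perfect} if its union is $V(H)$. The \emph{degree} $\deg(v)$ of a vertex $v$ counts the edges through $v$.

For $3$-graphs of order $n\in3\mathbb Z$, H\`an, Person and Schacht \cite{HPS} showed that the minimum degree which forces a perfect matching is $(5/9+o(1))\binom n2$. The exact value for large $n$ was found by K\"uhn, Osthus and Treglown \cite{KOT} and by Khan \cite{Khan}.

The corresponding Ore-type problem concerns degree sums. Two vertices are \emph{adjacent}, or \emph{neighbors}, if they lie in a common edge, and $\sigma_2(H)$ is the least value of $\deg(u)+\deg(v)$ over adjacent pairs $u,v$. Let $H^2_{n,n/3}$ be the $3$-graph on $n$ vertices formed by all triples that meet a fixed set of $n/3+1$ vertices at most once. It has no perfect matching, since $n/3$ edges cannot cover the fixed set. Zhang, Zhao and Lu showed that it is extremal.

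\begin{theorem}[\cite{ZZL}]\label{thm:ZZL}
For large $n\in3\mathbb Z$, every $3$-graph $H$ of order $n$ with no isolated vertex and with $\sigma_2(H)>\sigma_2(H^2_{n,n/3})=\frac23n^2-\frac83n+2$ has a perfect matching.
\end{theorem}

Zhang and Lu \cite{ZL} conjectured that the subgraphs of $H^2_{n,n/3}$ remain the only obstructions as long as $\sigma_2(H)>2\big(\binom{n-1}2-\binom{2n/3}2\big)=(5/9+o(1))n^2$. Wang and Zhang \cite{WZ} refuted this with the following example. Split the vertices into sets $R,S,T$ with $|R|=\lfloor n/5\rfloor$ and $|T|=|R|+n/3-1$, and take all triples of types $RTT$, $SST$, $STT$ and $TTT$. A perfect matching would need $|R|+n/3$ vertices of $T$, so there is none. At most $|R|+1$ vertices are pairwise non-adjacent, so this is not a subgraph of $H^2_{n,n/3}$. The degrees in $R,S,T$ are asymptotic to $\frac{32}{225}n^2$, $\frac{64}{225}n^2$, $\frac{96}{225}n^2$, so $\sigma_2=(128/225+o(1))n^2$.

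The main theorem of Wang and Zhang, which implies Theorem~\ref{thm:ZZL}, says that the conjectured conclusion does hold above $3n^2/5$.

\begin{theorem}[\cite{WZ}]\label{thm:main}
Let $\gamma>0$, and let $n\in3\mathbb Z$ be sufficiently large in terms of $\gamma$. A $3$-graph $H$ of order $n$ with no isolated vertex and with $\sigma_2(H)>(3/5+\gamma)n^2$ has a perfect matching if and only if it is not a subgraph of $H^2_{n,n/3}$.
\end{theorem}

Liu, Lu, Lu and Zhang \cite{LLLZ} recently used this result to obtain the rainbow version of Theorem~\ref{thm:ZZL}. Our purpose is to give a short proof of Theorem~\ref{thm:main}.

We keep the plan of \cite{WZ}: cover the vertices of low degree, enlarge the matching, and absorb what is left. The thresholds $4/15$ and $3/10$, the weighted degree sum in Section~\ref{sec:cover}, and the extremal choice of a matching with its three classes of uncovered vertices in Section~\ref{sec:almost} also come from \cite{WZ}. The savings come from four changes.
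\begin{itemize}
\item We group the uncovered vertices into triples and treat these like edges of the matching, as in the phantom matchings of Bowtell and Hyde \cite{BH}. This removes all four lemmas on intersecting graphs used in \cite{WZ}.
\item We cover the vertices of low degree in order of increasing degree. One short argument then replaces the separate covering arguments of \cite{WZ}, and the near-extremal case takes a few lines.
\item We apply the Erd\H{o}s--Gallai theorem to one auxiliary graph. This replaces the classification of small link graphs and the two lemmas that \cite{WZ} adapts from \cite{KOT}. (For fractional matchings, bounding a link through its matching number is familiar from \cite{AFHRRS}.)
\item We absorb only a bounded number of vertices, all of high degree, so six-vertex absorbers and a union bound suffice.
\end{itemize}
Each of the three quadratic optimizations that remain is done by completing a square.

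Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to three lemmas and sets up the tools. The absorbing lemma is proved in Section~\ref{sec:absorb}, and the other two lemmas in Sections~\ref{sec:cover} and~\ref{sec:almost}.

\medskip
\noindent{\bf Notation.}
A vertex set is \emph{independent} if its vertices are pairwise non-adjacent. We write $xyz$ for $\{x,y,z\}$. The \emph{link} of a vertex $v$ is the set of pairs $pq$ with $vpq\in E(H)$. The $3$-graph induced on a set $A$ is $H[A]$, and $H-A=H[V(H)\setminus A]$. The union of a matching $M$ is $V(M)$, and $M$ \emph{covers} every subset of $V(M)$. A graph $G$ has $e(G)$ edges. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed.

\section{Outline of the proof of Theorem \ref{thm:main} and preliminaries}\label{sec:outline}

Given $\gamma>0$ and a $3$-graph $H$ of order $n$, put
\[
W=\Big\{v:\deg(v)\le\Big(\frac3{10}+\frac\gamma2\Big)n^2\Big\},\qquad
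W_0=\Big\{v:\deg(v)\le\Big(\frac4{15}+\frac\gamma2\Big)n^2\Big\}\subseteq W.
\]
If $\sigma_2(H)>(3/5+\gamma)n^2$, then $W$ is independent. We call $H$ \emph{$\gamma$-good} if $n\in3\mathbb Z$, no vertex is isolated, $\sigma_2(H)>(3/5+\gamma)n^2$ and $|W|\le n/3$. The first step is to cover the vertices of low degree.

\begin{lemma}\label{lem:cover}
Every $\gamma$-good $3$-graph has a matching that covers $W$.
\end{lemma}

From this we obtain an almost perfect matching.

\begin{lemma}\label{lem:almost}
For every $\gamma>0$ there is an integer $C=C(\gamma)$ such that every sufficiently large $\gamma$-good $3$-graph has a matching that covers $W_0$ and leaves at most $C$ vertices uncovered, at most two of which have a neighbor in $W_0$.
\end{lemma}

The remaining vertices are handled by an absorbing lemma.

\begin{lemma}\label{lem:absorb}
Let $C$ be a positive integer, let $n$ be sufficiently large, and let $H$ be a $3$-graph of order $n$ with $\sigma_2(H)>8n^2/15$. There is a vertex set $A$ with $|A|\le 6n^{1/3}$ and $|A|\in3\mathbb Z$ that has the following property. If $Y\subseteq V(H)\setminus A$ consists of at most $C$ vertices, each of degree greater than $4n^2/15$, and $|Y|\in3\mathbb Z$, then $H[A\cup Y]$ has a perfect matching.
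\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A spanning subgraph of $H^2_{n,n/3}$ has no perfect matching. Suppose that $H$ is not such a subgraph. Then the independent set $W$ has at most $n/3$ vertices, so $H$ is $\gamma$-good.

Suppose first that $|W|>0.3n$. A vertex with no neighbor in $W$ has degree at most $(0.7n)^2/2<4n^2/15$, so it lies in $W_0$. Hence $W=W_0$, and every vertex outside $W_0$ has a neighbor in $W_0$. The matching of Lemma~\ref{lem:almost} therefore misses at most two vertices. As $n\in3\mathbb Z$, it is perfect.

Now suppose that $|W|\le0.3n$. Take $A$ from Lemma~\ref{lem:absorb} with $C=C(\gamma/2)$. Let $H'=H-A$ and $n'=n-|A|$, and define $W'$ and $W_0'$ from $H'$, $n'$ and $\gamma/2$. Every vertex of $H$ has a neighbor, so its degree is at least $\sigma_2(H)-n^2/2>n^2/10$. Deleting $A$ lowers each degree by $o(n^2)$. Thus $H'$ has no isolated vertex, $\sigma_2(H')>(3/5+\gamma/2)n'^2$, and $W'\subseteq W$. In particular $|W'|\le0.3n\le n'/3$, so $H'$ is $(\gamma/2)$-good.

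By Lemma~\ref{lem:almost}, some matching of $H'$ misses only a set $Y$ of at most $C$ vertices, none in $W_0'$. These vertices have degree greater than $(4/15+\gamma/4)n'^2>4n^2/15$, and $|Y|\in3\mathbb Z$. Adding a perfect matching of $H[A\cup Y]$ gives a perfect matching of $H$.
\end{proof}

We shall use two tools. The first is the theorem of Erd\H{o}s and Gallai.

\begin{theorem}[\cite{EG}]\label{thm:EG}
A graph on $N\ge2k+1$ vertices with no $k+1$ disjoint edges has at most $\max\big\{\binom{2k+1}2,\binom k2+k(N-k)\big\}$ edges.
\end{theorem}

For the second, let $M$ be a matching in a $3$-graph $H$ of order $n\in3\mathbb Z$, and let $X$ be a set of uncovered vertices with $|X|\in3\mathbb Z$. Split the other uncovered vertices into triples arbitrarily. We call these triples and the edges of $M$ the \emph{blocks} of $(M,X)$. They partition $V(H)\setminus X$. If a matching $M'$ lies inside the union of $X$ and blocks $B_1,\dots,B_k$, we may \emph{exchange} these blocks for $M'$. The result is the matching $(M\setminus\{B_1,\dots,B_k\})\cup M'$, which has at least $|M|+|M'|-k$ edges.

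The next lemma is a count in the style of Daykin and H\"aggkvist \cite{DH}. The bounds $18$ and $16$ in its proof are special cases of results of Aharoni and Howard and of Zhang and Lu, respectively, quoted in \cite[Section 3]{WZ}. We prove both directly.

\begin{lemma}\label{lem:three}
Let $M$ be a matching in a $3$-graph $H$ of order $n\in3\mathbb Z$, and let $X$ be a set of three uncovered vertices. If no matching covers $V(M)\cup X$, then $\sum_{x\in X}\deg(x)\le n^2$. If in addition some independent set meets $X$ and $m$ edges of $M$, then
\[
\sum_{x\in X}\deg(x)\le n^2-m(m-1).
\]
\end{lemma}

\begin{proof}
Let $B,B'$ be distinct blocks. Label the vertices of each of $X,B,B'$ by $0,1,2$, so that the $27$ triples meeting all three sets become the words in $\mathbb Z_3^3$. No three disjoint words are all edges, since exchanging $B,B'$ for them would cover $V(M)\cup X$. Each of the nine cosets of $\{000,111,222\}$ thus contains a non-edge, and at most $18$ words are edges.

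If an independent set meets $X$, $B$ and $B'$, choose the labels so that it contains the three vertices labeled $0$. The seven words with two or more zeros are then non-edges. Each of
\[
\{011,102,220\},\quad\{022,101,210\},\quad\{012,201,120\},\quad\{021,202,110\}
\]
consists of three disjoint words and so contains a further non-edge. In this case at most $16$ words are edges.

There are $n/3-1$ blocks. Each $x\in X$ lies in at most $2n-5$ edges with another vertex of $X$, and in at most $n-3$ edges with two vertices of one block. Taking $m=0$ for the first assertion, we get
\[
\sum_{x\in X}\deg(x)\le18\binom{n/3-1}2-2\binom m2+3(3n-8)=n^2-6-m(m-1).\qedhere
\]
\end{proof}

\section{The absorbing lemma}\label{sec:absorb}

The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, and the absorber below is the one from \cite{HPS}.

\begin{proof}[Proof of Lemma \ref{lem:absorb}]
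Let $U$ be the set of vertices of degree greater than $4n^2/15$. Its complement is independent, so in any link at most $|U|(n-|U|)\le n^2/4$ pairs are not contained in $U$. Hence the link of a vertex of $U$ has at least $4n^2/15-n^2/4=n^2/60$ pairs inside $U$. Also, the links of any two vertices of $U$ share at least $8n^2/15-n^2/2=n^2/30$ pairs.

For distinct $x,y,z\in U$, an \emph{absorber} for $(x,y,z)$ is a $6$-tuple $(p,p_1,p_2,q,q_1,q_2)$ of distinct vertices outside $\{x,y,z\}$ such that
\[
pp_1p_2,\quad qq_1q_2\qquad\text{and}\qquad xpq,\quad yp_1p_2,\quad zq_1q_2
\]
are all edges. The last three edges cover the same vertices as the first two, together with $x,y,z$. To build an absorber, choose $pq\subseteq U$ in the link of $x$, then $p_1p_2$ in the links of both $p$ and $y$, and then $q_1q_2$ in the links of both $q$ and $z$. Avoiding repeated vertices excludes $O(n)$ pairs, so each step has at least $n^2/100$ choices. Thus $(x,y,z)$ has at least $10^{-6}n^6$ absorbers.

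Pick $s=\lfloor n^{1/3}\rfloor$ tuples from $V(H)^6$ uniformly and independently. The probability that two of the $6s$ entries coincide is at most $\binom{6s}2/n=o(1)$. For a given $(x,y,z)$, the probability that fewer than $C$ of the tuples are absorbers is at most $\binom sC(1-10^{-6})^{s-C}=o(n^{-3})$. So we can fix a choice in which all entries are distinct and every $(x,y,z)$ has at least $C$ absorbers.

Keep the tuples for which $pp_1p_2$ and $qq_1q_2$ are edges, and let $A$ be their vertex set. These edges form a perfect matching of $H[A]$. Given $Y$, split it into triples and assign a different absorber to each. Replacing the two edges of each assigned absorber by the corresponding three gives a perfect matching of $H[A\cup Y]$.
\end{proof}

\section{Proof of Lemma \ref{lem:cover}}\label{sec:cover}

List $W$ as $w_1,w_2,\dots$ in order of non-decreasing degree. Let $m$ be largest such that some matching $M$ covers $I=\{w_1,\dots,w_m\}$. Suppose that $m<|W|$, and put $w=w_{m+1}$. Discard the edges of $M$ that miss $I$. Since $W$ is independent, $M$ now has $m$ edges, each with one vertex in $I$ and two outside $W$.

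\begin{claim}\label{cl:two}
There are two uncovered vertices $u_1,u_2\notin W$, each with a neighbor in $I\cup\{w\}$.
\end{claim}

\begin{proof}
If $w$ has two uncovered neighbors, take these. Otherwise $w$ has at most $2m+1$ neighbors. Let $u$ be one of them. The link of $u$ has no pair inside $I$, so
\[
\frac35n^2<\deg(w)+\deg(u)\le\binom{2m+1}2+\binom{n-1}2-\binom m2\le\frac{n^2+3m^2}2.
\]
Hence $m>n/\sqrt{15}>n/4$. A vertex with no neighbor in $I$ therefore has degree at most $(3n/4)^2/2<3n^2/10$, and lies in $W$. So any two uncovered vertices outside $W$ will do, and there are $n-|W|-2m\ge2(|W|-m)\ge2$ such vertices.
\end{proof}

The vertex $w$ has the largest degree in $I\cup\{w\}$, so Claim~\ref{cl:two} gives $\deg(w)+\deg(u_i)>3n^2/5$ for $i=1,2$. By the choice of $m$, no matching covers $V(M)\cup\{w\}$. Lemma~\ref{lem:three}, applied with $X=\{w,u_1,u_2\}$ and the independent set $W$, yields
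\[
\deg(w)+\deg(u_1)+\deg(u_2)\le n^2-m^2+m.
\]
For the same reason, every edge through $w$ contains one of the $2m$ vertices of $V(M)\setminus I$, whence
\[
\deg(w)\le\binom{2m}2+2m(n-3m)=2mn-4m^2-m.
\]
Adding the two bounds gives the contradiction
\[
\frac65n^2<2\deg(w)+\deg(u_1)+\deg(u_2)\le n^2+2mn-5m^2=\frac65n^2-\frac{(n-5m)^2}5.
\]
Hence $m=|W|$. \qed

\section{Proof of Lemma \ref{lem:almost}}\label{sec:almost}

By Lemma~\ref{lem:cover}, some matching covers $W_0$. Among such matchings, choose $M$ so that
\begin{itemize}
\item[(i)] $|M|$ is largest, and
\item[(ii)] subject to (i), $|V(M)\cap W|$ is largest.
\end{itemize}

\begin{claim}\label{cl:high}
At most two uncovered vertices have a neighbor in $W_0$.
\end{claim}

\begin{proof}
Such a vertex has degree greater than $(3/5-4/15)n^2=n^2/3$. Given three of them, Lemma~\ref{lem:three} provides a matching that covers them together with $V(M)$, contrary to (i).
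\end{proof}

Put $K=60\lceil1/\gamma\rceil$. The other uncovered vertices are controlled by a single estimate, which we derive first. Let $X$ be a set of $K$ uncovered vertices, and let $Z$ be a set in which no vertex of $X$ has a neighbor. Call a block of $(M,X)$ \emph{free} if it misses $Z$. Suppose that $a$ blocks meet $Z$ and $b$ blocks are free, so that $a+b\le n/3$.

Define a graph $G$ by joining vertices $p,q$ of distinct free blocks whenever $vpq\in E(H)$ for at least $30$ vertices $v\in X$. Any matching of at most $30$ edges in $G$ extends greedily to a matching in $H$, by adding a different vertex of $X$ to each edge.

The link of a vertex $v\in X$ has at most $Kn$ pairs that meet $X$ or lie inside a block. A block meeting $Z$ contains at most two neighbors of $v$, so the link has at most $4\binom a2+6ab$ pairs between two blocks that are not both free. Finally, a pair between two free blocks is either an edge of $G$ or lies in the links of fewer than $30$ vertices of $X$. On average over $v\in X$, the link has at most $30\binom n2/K\le\gamma n^2/4$ pairs of the latter kind. Hence some $v\in X$ satisfies
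\begin{equation}\label{eq:deg}
\deg(v)\le2a^2+6ab+e(G)+\frac\gamma4n^2+O(n).
\end{equation}

\begin{claim}\label{cl:low}
Fewer than $K$ vertices of $W$ are uncovered.
\end{claim}

\begin{proof}
Otherwise let $X$ consist of $K$ of them, and take $Z=W$. Suppose that $G$ has two disjoint edges between the same two free blocks. Extend them to $H$ and exchange the two blocks for the resulting edges. The new matching is at least as large as $M$, and covers $V(M)\cap W$ and two more vertices of $W$. This contradicts (i) or (ii).

So the edges of $G$ between any two free blocks form a star, and $e(G)\le3\binom b2\le\frac32b^2$. Since
\[
2a^2+6ab+\frac32b^2=\frac{12}5(a+b)^2-\frac{(2a-3b)^2}{10}\le\frac4{15}n^2,
\]
the vertex $v$ in \eqref{eq:deg} lies in $W_0$ when $n$ is large. But $M$ covers $W_0$, a contradiction.
\end{proof}

\begin{claim}\label{cl:middle}
Fewer than $K$ uncovered vertices lie outside $W$ and have no neighbor in $W_0$.
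\end{claim}

\begin{proof}
Otherwise let $X$ consist of $K$ of them, and take $Z=W_0$. No $29$ free blocks span $30$ disjoint edges of $G$, since extending and exchanging would give a larger matching that still covers $W_0$. By Theorem~\ref{thm:EG} with $k=29$ and $N=87$, any $29$ free blocks span at most $\max\{1711,2088\}=\frac{36}7\binom{29}2$ edges of $G$.

Each edge of $G$ joins two distinct free blocks. If $b\ge29$, averaging over all sets of $29$ free blocks therefore gives $e(G)\le\frac{36}7\binom b2$. If $b<29$, then $e(G)=O(1)$. In both cases $e(G)\le\frac{18}7b^2+O(1)$. Since
\[
2a^2+6ab+\frac{18}7b^2=\frac{27}{10}(a+b)^2-\frac{(7a-3b)^2}{70}\le\frac3{10}n^2,
\]
the vertex $v$ in \eqref{eq:deg} lies in $W$ when $n$ is large. This contradicts the choice of $X$.
\end{proof}

By Claims~\ref{cl:high}, \ref{cl:low} and~\ref{cl:middle}, the matching $M$ leaves at most $2K$ vertices uncovered, and at most two of them have a neighbor in $W_0$. This proves Lemma~\ref{lem:almost} with $C=2K$. \qed

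\end{document}
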